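# Stable multihumped multimode solitons in Kerr fibers: an exact binding threshold and solitons with any number of humps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the incoherently coupled cubic equations of a multimode fiber support multihumped solitons that are nonlinearly stable over unlimited distances, including against symmetry breaking. The mechanism requires two or more modes that feel the same nonlinear index, and a further mode that binds them. For three modes, ground states with a node exist whenever one explicit linear combination of the modal energies is positive. When it is negative, they fail to exist for small energies of the nodal mode. This determines which nonintegrable couplings give such solitons at all energies. We also obtain stable solitons with any number of modes and with any number of humps. Stability holds for the compact family of ground states with given energies, which reduces to a single soliton in an open range of energies. The hypotheses are met in three models of the parabolic graded-index fiber.

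## I. Introduction

A multimode soliton is a pulse whose modes are held together by the index change that they jointly induce. In a fundamental soliton, every mode is bell-shaped. Modes can also occupy excited states of the induced waveguide, which gives multihumped solitons. These were predicted for polarization modes [2] and observed in photorefractive crystals [3]. Dechanxhe, Kockaert and Jolly [1] recently computed more than seventy types made of three spatial modes of a fiber. In their simulations, the examples shown break up under noise or symmetry breaking, although some survive longer than others.

Instability has long been the expected behavior in Kerr media. For two nonintegrable cubic equations, Yang conjectured that all multihumped solitons are unstable [4], and Pelinovsky and Yang supported this analytically and numerically [5]. Linearly stable examples exist in saturable media [6], where a rotational symmetry between the components removes one instability [5]. In the integrable Manakov system, nonlinear stability holds up to displacements of the constituent solitons [7]. These constituents have no binding energy and can drift apart. Correspondingly, that system has no ground state made of several orthonormal modes [8,9].

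Our aim is to construct multihumped solitons of the nonintegrable model of Ref. [1] that have a positive binding energy, and are therefore stable. We know of no earlier proof of nonlinear stability for such fiber solitons. We use the stability principle of Cazenave and Lions [10], and adapt the treatment of orthonormal systems by Gontier, Lewin and Nazar [11]. Binding by an additional component is a familiar idea from solitonic gluons [12] and Bose–Fermi mixtures [13]. The difficulty here is that a mode can escape as a free soliton, and the size of the tails does not always decide whether it is attracted. The main new step is to determine the sign of this force, without a small parameter, from the Darboux partner of the induced waveguide.

Section II presents the model and the fiber. Section III studies the partner potential of fundamental solitons. Section IV constructs the multihumped solitons (Theorems 1–3), and Section V proves their stability (Theorem 4). The longer derivations are in the appendices.

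## II. Mathematical model

We first identify an additional conserved quantity. We then reduce the existence of solitons to a binding inequality, and give the coefficients of the fiber.

### A. Equations and conserved quantities

The reduced model of Ref. [1] for $M$ modes can be written as
$$
i\partial_z u_p+\partial_\tau^2u_p+U_pu_p=0,\qquad U_p=2\sum_{q=1}^M\Gamma_{pq}|u_q|^2. \tag{1}
$$
The matrix $\Gamma$ is symmetric with positive entries. For scalar modes with overlap coefficients $\gamma_{pq}$, one has $\Gamma_{pp}\propto\gamma_{pp}$ and $\Gamma_{pq}\propto2\gamma_{pq}$ for $p\ne q$. Group-velocity mismatches are removed exactly by a frequency shift of each mode.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\mathbb R)$. Equation (1) is globally well posed in $H^1$. It conserves the modal energies $\|u_p\|^2$ and the Hamiltonian
$$
H(u)=\sum_p\|\partial_\tau u_p\|^2-\sum_{p,q}\Gamma_{pq}\int|u_p|^2|u_q|^2 .
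$$

We assume throughout that **the first $N$ rows of $\Gamma$ are equal**, and normalize $\Gamma_{11}=1$. We call these $N$ modes the *members* of a multiplet, and the other modes *guests*. All members feel the same potential
$$
U=2\rho+S,\qquad \rho=\sum_{j\le N}|u_j|^2,\qquad S=2\sum_{q>N}\Gamma_{1q}|u_q|^2 .
$$
Hence the whole coherence matrix $G_{jk}=\langle u_j,u_k\rangle$, $j,k\le N$, is conserved. Members that start orthogonal stay orthogonal, so they cannot relax to the same profile.

Let $H_g$ be the Hamiltonian of the guests alone. Completing the square gives, for every real $V\in L^2$,
$$
H(u)=H_g+\sum_{j\le N}\langle u_j,(-\partial_\tau^2-V)u_j\rangle+\tfrac14\|V-S\|^2-\tfrac14\|V-U\|^2 . \tag{2}
$$

### B. Ground states and binding

For energies $m=(m_1,\dots,m_M)$ with $m_p\ge0$, define
$$
I(m)=\inf\{H(u):\ \|u_p\|^2=m_p,\ \ \langle u_j,u_k\rangle=0\text{ for distinct members }j,k\}.
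$$
We call the minimizers *ground states* and denote their set by $\mathcal M(m)$. Empty modes are allowed. The conditions on the guests' coefficients below concern only occupied modes.

We use the following elementary facts.

- By the Gagliardo–Nirenberg inequality, $H$ and the energies control the $H^1$ norm.
- Dilation shows that $I(m)<0$ for $m\ne0$.
- Rescaling amplitudes, and adding or dropping components of vanishing energy, shows that $I$ is continuous.
- Placing trial pulses far apart gives $I(m+m')\le I(m)+I(m')$.
- A lone member of energy $a$ has $I=-a^3/12$, attained by $k\,\mathrm{sech}\,k\tau$ with $k=a/2$.

We say that $m\neq0$ is **bound** if $I(m)<I(m')+I(m'')$ whenever $m=m'+m''$, where $m'$ and $m''$ are nonzero and occupy disjoint sets of modes.

If $m$ is not bound, repeated splitting gives an *optimal fission*. This is a partition of the occupied modes into at least two bound fragments whose values of $I$ add up to $I(m)$. By subadditivity, merging two of its fragments cannot strictly lower $I$.

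**Lemma 1.** *Let $m$ be bound. Suppose that $G(u^n)\to\mathrm{diag}(m_1,\dots,m_N)$, that $\|u^n_q\|^2\to m_q$ for all guests, and that $H(u^n)\to I(m)$. Then, after translations, a subsequence converges in $H^1$ to a ground state.*

The proof is in Appendix A. In particular, $\mathcal M(m)$ is then nonempty and compact up to translations.

**Lemma 2.** *Let $u$ be a ground state whose occupied members have energies $m_1\ge\dots\ge m_n>0$. Up to phases and unitary mixing of members of equal energy, $u_p=\sqrt{m_p}\,\psi_p$ with real profiles satisfying*
$$
-\psi_p''-U_p\psi_p=-\kappa_p^2\psi_p,\qquad\kappa_p>0 .
$$
*The guests are positive, and member $j$ has exactly $j-1$ nodes.*

*Proof.* Let $L=-\partial_\tau^2-U$. Keep the guests fixed, and apply Eq. (2) to trial members, with $V$ equal to the potential of $u$. It shows that $(\psi_j)$ minimizes $\sum m_j\langle\psi_j,L\psi_j\rangle$ among orthonormal families. Their span is therefore invariant under $L$, and $(m_j-m_k)\langle\psi_j,L\psi_k\rangle=0$. After the allowed mixing, they are eigenfunctions.

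Deleting member $j$ raises $H$ by at most $-m_j\langle\psi_j,L\psi_j\rangle$, by Eq. (2). It raises $H$ by at least $m_j^3/12$, by subadditivity. The eigenvalues are thus negative. Minimality forces them to be the $n$ lowest, in increasing order, and Sturm's theorem gives the nodes. Each guest is treated in the same way, as a multiplet of size one. ∎

Thus $u_pe^{i\kappa_p^2z}$ is a soliton. It is multihumped in the sense of Ref. [1] as soon as two members are occupied. The potentials decay exponentially, so $\psi_p\sim C_\pm e^{-\kappa_p|\tau|}$ with $C_\pm\ne0$, and these asymptotics can be differentiated.

**Lemma 3.** *Take ground states with energies $m$ and $m'$ that occupy disjoint sets of modes. Then $I(m+m')<I(m)+I(m')$ in either of the following cases:*

1. *One of them contains only guests.*
2. *Some guest decays more slowly than every member of both.*

*Proof.* Superpose the two pulses with a delay $d$. Cross-phase modulation strictly lowers $H$. In case 1 the constraints already hold, and we are done.

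In case 2 we follow Ref. [11]. Let $\sigma$ be the decay rate of that guest. The gain is at least $C^{-1}e^{-2\sigma d}$. Choose $\nu>\sigma$ below the rates of all members. For members of different pulses, $\int(|\psi_j\psi_k|+|\psi_j'\psi_k'|)=O(e^{-\nu d})$. Symmetric orthonormalization replaces $\psi_j$ by
$$
\psi_j-\tfrac12\sum_{k\ne j}\langle\psi_k,\psi_j\rangle\psi_k+O(e^{-2\nu d}).
$$
This changes the kinetic term, and the intensity $\rho$ in $L^1$, by $O(e^{-2\nu d})$. The gain dominates for large $d$. ∎

### C. Parameters of the multimode fiber

For a single guest $q$, we write
$$
r=\Gamma_{1q},\qquad c=\Gamma_{qq}.
$$
The system is integrable only at $r=c=1$ [14]. We consider an ideal parabolic fiber with Laguerre–Gauss modes, and denote by $\gamma_0$ the self-overlap of $LP_{01}$. Equal rows arise in three ways.

**Three scalar modes.** Take the vortex $LP_{11}$, the mode $LP_{02}$ and the vortex $LP_{31}$. Their angular charges $1,0,3$ have distinct pairwise sums, so all coherent terms among these three modes vanish. In terms of the normalized squared radius $x$, their intensities are
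$$
f_1=xe^{-x},\qquad f_2=(1-x)^2e^{-x},\qquad f_3=x^3e^{-x}/6 .
$$
From $\gamma_{pq}=2\gamma_0\int_0^\infty f_pf_q\,dx$ we get
$$
\gamma_{11}=\gamma_{22}=\gamma_0/2,\qquad\gamma_{12}=\gamma_{13}=\gamma_{23}=\gamma_0/4,\qquad\gamma_{33}=5\gamma_0/16 .
$$
The first two rows of $\Gamma$ coincide, although the modes are nondegenerate, and $(r,c)=(1,5/8)$.

**Random birefringence.** The averaged coefficients are $\frac89\gamma_{pp}$ within a spatial mode and $\frac43\gamma_{pq}$ between spatial modes [15]. The two polarizations of $LP_{01}$ form a multiplet. The guests $LP_{11a}$, $LP_{02}$ and $LP_{21a}$ give $(r,c)=(3/4,3/4)$, $(3/4,1/2)$ and $(3/8,9/16)$, respectively.

**Strongly mixed mode groups.** In the coupled Manakov model [16], group $g$ is a multiplet of $2g$ modes, counting polarization. Averaging the Kerr term over each group gives the coefficient $\frac43\sum\gamma_{pq}/[g(h+\delta_{gh}/2)]$ between groups $g$ and $h$, where the sum runs over their spatial modes. By Mehler's formula, this sum is the coefficient of $s^{g-1}t^{h-1}$ in $\gamma_0/[(1-s)(1-t)(1-st)]$, namely $\gamma_0\min(g,h)$. Hence
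$$
\Gamma_{gh}\propto\frac1{\max(g,h)+\delta_{gh}/2}. \tag{3}
$$

## III. Fundamental solitons

A fundamental soliton is what remains when all members but one have escaped. In this section we determine when it attracts another member.

### A. The partner potential

Consider one member, with profile $\psi$, energy $a$ and decay rate $\kappa$, together with at least one guest. These energies are bound, by case 1 of Lemma 3. The profiles of any ground state are positive and analytic. The rearrangement inequalities and their equality cases [17,18] show that they are even about a common center, taken as $\tau=0$, and decreasing for $\tau>0$.

Set $w=-\psi'/\psi$, so that $w'=w^2-\kappa^2+U$. The Darboux partner of $U$ is
$$
P=U-2w'=\kappa^2-w^2-w'=2\kappa^2-2w^2-U . \tag{4}
$$
The operator $\partial_\tau+w$ maps solutions of $Lf=\lambda f$ to solutions of $(-\partial_\tau^2-P)g=\lambda g$. The spectrum of $-\partial_\tau^2-P$ is that of $L$ with the lowest eigenvalue removed [19]. Equation (4) gives
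$$
(\psi^2P)'=-\psi^4\,(S/\psi^2)',\qquad \int P=\int U-4\kappa . \tag{5}
$$
It follows that $[\psi^2(S-P)]'=2\psi^2S'\le0$ for $\tau>0$. Hence $P\le S$, and integration yields
$$
\kappa\ge a/2 . \tag{6}
$$

The sign of $P$ matters because of the following capture property, proved in Appendix B.

**Lemma 4.** *Let a fundamental ground state with energies $m$ have $P>0$, and let one of its guests have a decay rate below $\kappa$. Let $\tilde m$ be obtained by giving any energy $a'>0$ to a second member. Then $I(\tilde m)<I(m)-a'^3/12$.*

### B. The two-mode soliton

Let there be one guest, with profile $\varphi$, energy $b$ and decay rate $\sigma$. Define
$$
\Lambda(a,b)=(1-r)\,a+(r-c)\,b . \tag{7}
$$

**Lemma 5.** *The quantities $\Lambda$, $\kappa-\sigma$ and $P(\tau)$ have the same sign, for every $\tau$.*

*Proof.* Define $w_\varphi$ and $P_\varphi$ for the guest as in Eq. (4). Put $R=\varphi^2/\psi^2$, $\Delta=\kappa^2-\sigma^2$ and $h=a\psi^2P$. Applying Eq. (5) to both modes gives
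$$
h'=-2rab\,\psi^4R',\qquad b\varphi^2P_\varphi=-h .
$$
We have $\frac12(\ln R)'=w-w_\varphi$. At a critical point of $R$, Eq. (4) therefore gives $P-P_\varphi=\Delta-\frac12(\ln R)''$, that is,
$$
h=\mu\left[\Delta-\tfrac12(\ln R)''\right],\qquad \mu=\Big(\frac1{a\psi^2}+\frac1{b\varphi^2}\Big)^{-1}. \tag{8}
$$
The weight $\mu$ decreases for $\tau>0$.

Suppose that $\Delta\ge0$ and that $R'<0$ on a maximal interval $(\tau_1,\tau_2)\subset(0,\infty)$. Then $(\ln R)''\le0$ at $\tau_1$, and $(\ln R)''\ge0$ at $\tau_2$ if it is finite. Equation (8) gives
$$
h(\tau_1)\ge\mu(\tau_1)\Delta\ge\mu(\tau_2)\Delta\ge h(\tau_2).
$$
This also holds for $\tau_2=\infty$, where $h$ and $\mu$ vanish. But $h'>0$ on the interval, a contradiction. Hence $R'\ge0$ for $\tau>0$ when $\Delta\ge0$. Exchanging the modes gives $R'\le0$ when $\Delta\le0$.

If $\Delta=0$, then $R$ is constant and $h=0$. If $\Delta>0$, then $R\to\infty$, so $h(\tau)=2rab\int_{|\tau|}^\infty\psi^4R'>0$. Likewise $h<0$ if $\Delta<0$. Thus $P$ and $-P_\varphi$ have the sign of $\Delta$. Finally, Eq. (5) gives
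$$
2\Lambda=4(\kappa-\sigma)+\int(P-P_\varphi),
$$
so $\Lambda$ has this sign as well. ∎

In the language of Ref. [1], $\Lambda=0$ is the point where the two modes have the same duration.

### C. More than two modes

With several guests, we use the condition
$$
\Gamma_{qp}\le\Gamma_{1p}\ \text{ for all }p,\qquad\Gamma_{qq}<1,\qquad\text{for every guest }q. \tag{9}
$$

**Lemma 6.** *Under condition (9), every guest of a fundamental ground state has $\kappa_q<\kappa$, and $P>0$.*

*Proof.* The difference $U-U_q$ is a nonnegative combination of the intensities. It is nonzero, because $1-\Gamma_{1q}$ and $\Gamma_{1q}-\Gamma_{qq}$ cannot both vanish. Hence $\kappa_q<\kappa$.

The Wronskian $W=\psi\psi_q'-\psi'\psi_q$ satisfies
$$
W'=\psi\psi_q\,(U-U_q+\kappa_q^2-\kappa^2).
$$
The last factor decreases for $\tau>0$, and $W$ vanishes at $0$ and at infinity. So $W\ge0$ there, and $\psi_q/\psi$ increases to infinity. Equation (5) then gives $P>0$. ∎

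## IV. Multihumped solitons

We now exclude every optimal fission. We begin with three modes, and then increase the number of guests or of members.

### A. Three-mode solitons

**Theorem 1.** *Let two members have energies $a_1\ge a_2>0$, and let one guest have energy $b>0$. The coefficients $r,c>0$ are arbitrary.*

*(a) If $\Lambda(a_1,b)>0$, the energies are bound for every $a_2\in(0,a_1]$. Ground states therefore exist, and their modes have $0$, $1$ and $0$ nodes.*

*(b) If $\Lambda(a_1,b)<0$, there is no ground state for sufficiently small $a_2$.*

*Consequently, for $(r,c)\ne(1,1)$, multihumped ground states exist for all positive energies if and only if*
$$
c\le r\le1 .
$$

*Proof.* Let $e(a)=I(a,0,b)$. By Lemma 3, the guest cannot be alone in an optimal fission. If the energies were not bound, $I(a_1,a_2,b)$ would thus equal
$$
e(a_1)-a_2^3/12\qquad\text{or}\qquad e(a_2)-a_1^3/12 .
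$$
Increase the amplitude of the member in a ground state for $e(a)$. Equations (2) and (6) give, for $\tilde a>a$,
$$
e(\tilde a)\le e(a)-\kappa^2(\tilde a-a)\le e(a)-\tfrac14a^2(\tilde a-a).
$$
Summing over a fine subdivision of $[a_2,a_1]$ gives $e(a_1)\le e(a_2)-(a_1^3-a_2^3)/12$. So the first fission value does not exceed the second. By Lemmas 4 and 5, $I(a_1,a_2,b)$ lies strictly below the first. This proves (a).

Part (b) is proved in Appendix C. For the last statement, $\Lambda$ is always positive when $c\le r\le1$ and $(r,c)\ne(1,1)$. It takes negative values when $r>1$ or $r<c$. ∎

The criterion $c\le r\le1$ holds for the three scalar modes of Section II C. It also holds for the two polarizations of $LP_{01}$ with the guest $LP_{11a}$ or $LP_{02}$. With the guest $LP_{21a}$, the condition $\Lambda>0$ reads $b<10a_1/3$.

### B. Any number of modes

**Theorem 2.** *Consider two members and one or more guests satisfying condition (9). Then every choice of positive energies is bound.*

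*Proof.* By Lemma 3, an optimal fission has exactly two fragments, each with one member. Suppose both contain guests. By Lemma 6, the slowest guest decays more slowly than both members, so merging lowers $I$ by Lemma 3. Otherwise one fragment is a lone member, and merging lowers $I$ by Lemmas 4 and 6. Both cases are impossible. ∎

Equation (3) satisfies condition (9) when the multiplet is the first group, for any set of higher-order guests.

### C. Any number of humps

**Theorem 3.** *Let $N\ge2$, and consider one guest with $r<1$ and any $c>0$. Fix member energies*
$$
a_1\ge\dots\ge a_N>\sqrt r\,a_1 .
$$
*For all sufficiently small guest energies $b>0$, the energies are bound, and the members of a ground state have $0,1,\dots,N-1$ nodes. If the $a_j$ are equal and $b$ is small enough, the total intensity of every ground state has exactly $N$ maxima. Their heights tend to $a_1^2/4$ as $b\to0$.*

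*Proof.* Consider a ground state of any bound fragment. Equation (2) with $V=U$ and subadditivity give
$$
-\sum a_j\kappa_j^2+\tfrac14\|U-S\|^2\le-\sum a_j^3/12,
$$
where the sums run over its members. We use the sharp Lieb–Thirring inequality $\sum\kappa_j^3\le\frac3{16}\|U\|^2$ [20], together with $\int S\le2rb$. This gives
$$
\frac1{12}\sum(2\kappa_j-a_j)^2(4\kappa_j+a_j)\le rb\,\|U\|_\infty=O(b).
$$
Hence $\kappa_j\to a_j/2$ as $b\to0$, uniformly over fragments and ground states.

The guest $v$ feels the potential $rU+2(c-r^2)|v|^2$, and $\|v\|_\infty\to0$. Since $-\partial_\tau^2-rU\ge rL$, its decay rate obeys
$$
\sigma^2\le ra_1^2/4+o(1).
$$
As $ra_1^2<a_N^2$, the guest decays more slowly than all members of all fragments. By Lemma 3, its fragment binds to any other. There is thus no optimal fission.

Now let all $a_j=2k$, and take any sequence of ground states with $b\to0$. Every local limit of translates of $(u_1,\dots,u_N)$ is a real finite-energy solution of $\mathbf u''=k^2\mathbf u-2|\mathbf u|^2\mathbf u$. The Wronskians of its components vanish. It is therefore zero, or a translate of $k\,\mathrm{sech}\,k\tau$ times a unit vector, which carries energy $2k$.

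Along a subsequence, choose a maximal family of mutually diverging centers with nonzero limits. There are at most $N$. Outside large fixed neighborhoods of these centers, all potentials are uniformly small. All decay rates stay bounded away from zero; for the guest, this holds because its potential contains a well of fixed size. The maximum principle then gives uniform exponential decay away from the centers. The centers thus carry the whole energy $2kN$, and there are exactly $N$ of them.

Near each center, the total intensity converges in $C^2$ to $k^2\mathrm{sech}^2k\tau$, so it has exactly one maximum there. Elsewhere it is strictly convex, because $(u_p^2)''=2u_p'^2+2(\kappa_p^2-U_p)u_p^2$. ∎

In Eq. (3), a guest from any group $h>g$ has $r=(g+\frac12)/h<1$. Group $g$ therefore carries such solitons with any number of humps from $2$ to $2g$.

## V. Propagation of the multihumped solitons

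We now turn binding into stability. The perturbations need not have any symmetry. They may change the modal energies, break the orthogonality of the members, and populate empty modes.

**Theorem 4.** *Let $m$ be bound, as in Theorems 1(a), 2 and 3. For every $\varepsilon>0$ there is $\delta>0$ with the following properties.*

*(a) A solution of Eq. (1) that starts within $H^1$ distance $\delta$ of $\mathcal M(m)$ stays within distance $\varepsilon$ of it for all $z$.*

*(b) Suppose that the symmetric matrix $\Gamma$ and the modal dispersion coefficients are changed by at most $\eta\le\delta$, so that the rows need no longer be equal. Then the same conclusion holds for $|z|\le\delta/\eta$.*

*Moreover, in the three-mode case with $r>c$, fixed $b$, and sufficiently small $a_1>a_2>0$, the set $\mathcal M(m)$ is a single soliton up to translation and modal phases. Its modes have $1$, $2$ and $1$ extrema.*

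*Proof.* If (a) failed, there would be solutions $u^n$ whose initial distance to $\mathcal M(m)$ tends to zero, and points $z_n$ where this distance is at least $\varepsilon$. Since $G$, $H$ and the guest energies are conserved, $u^n(z_n)$ satisfies the hypotheses of Lemma 1. This is a contradiction.

In case (b), the modal energies and the perturbed Hamiltonian are conserved, which bounds the $H^1$ norm. The perturbed Hamiltonian then differs from $H$ by $O(\eta)$, and the equations give $|dG/dz|\le C\eta$. On the stated interval, $G$ and $H$ therefore change by $O(\delta)$, and the same argument applies.

The last statement is proved in Appendix D. ∎

Since $\mathcal M(m)$ is compact up to translations, all but a small part of the energy remains in a moving window of fixed duration. This excludes fission, as well as collapse to a fundamental soliton. In the classification of Ref. [1], the last statement gives individually stable solitons of type $(1,2,1)$. It applies to the three scalar modes of Section II C.

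## VI. Conclusion

Multihumped multimode solitons can be nonlinearly stable in a nonintegrable Kerr model. Conservation of the coherence matrix protects their nodes, and a broader guest mode supplies the binding energy. For three modes, the threshold is the line $(1-r)a_1+(r-c)b=0$. Stable solitons also exist with arbitrarily many modes or humps.

These results have definite limits. They concern Eq. (1), which omits Raman scattering, self-steepening and the generation of further modes by four-wave mixing. Stability over unlimited distances is proved for equal rows of $\Gamma$, a property that the scalar triple $LP_{01}$, $LP_{11a}$, $LP_{21a}$ simulated in Ref. [1] does not have. We have not proved uniqueness of the ground state outside the range of Theorem 4. Nor have we decided binding for $\Lambda=0$, or for $\Lambda<0$ when $a_2$ is not small.

## Appendix A: Compactness of minimizing sequences

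We prove Lemma 1. The sequence is bounded in $H^1$. Since $I(m)<0$, it does not tend to zero uniformly. After translations, a subsequence thus has a weak limit $u\ne0$. The remainder tends to zero locally uniformly, so
$$
H(u^n)=H(u)+H(u^n-u)+o(1).
$$
The limiting guest energies split as $m_q=m_q'+m_q''$, and the limiting coherence matrix as $G'+G''$. Let $m_j'$ and $m_j''$ be the eigenvalues of $G'$ and $G''$. Since $H$ is invariant under unitary mixing of members and $I$ is continuous,
$$
H(u)+I(m'')\le I(m). \tag{A1}
$$

The matrices $G'$ and $G''$ need not commute, so we must reduce this splitting to a partition of the modes. Mix the members of $u$ so that they are orthogonal, and write $u_p=\sqrt{m_p'}\,\psi_p$. For energies $x$ supported on the modes occupied in $m'$, set
$$
\Phi(x)=H\big((\sqrt{x_p}\,\psi_p)_p\big),\qquad\rho_x=\sum_{j\le N}x_j|\psi_j|^2 .
$$
As a function of the member energies, $\Phi$ is affine minus $\|\rho_x\|^2$. It is also strictly concave in each single guest energy. Being an infimum of such functions, $I$ is concave in the member energies jointly, and in each guest energy separately.

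Write $G'=X'X'^*$ and $G''=X''X''^*$, where the columns of $X'$ and $X''$ have squared norms $m_j'$ and $m_j''$. Let $X$ be the $N\times2N$ matrix $(X',X'')$. Then $X^*X$ has diagonal $(m_j',m_j'')_{j\le N}$ and spectrum $(m_1,\dots,m_N,0,\dots,0)$. By the theorems of Schur and Birkhoff, the diagonal is a convex combination of permutations $(x^l,y^l)$ of the spectrum, with weights $\theta_l>0$. A zero entry of the diagonal is zero in each of these permutations.

Complete $x^l$ and $y^l$ with the guest energies $m_q'$ and $m_q''$. Subadditivity and the symmetry between members give $\Phi(x^l)+I(y^l)\ge I(m)$. On the other hand, Eq. (A1) and concavity give
$$
I(m)\ge\sum_l\theta_l\left[\Phi(x^l)+I(y^l)+\|\rho_{x^l}-\rho_{m'}\|^2\right].
$$
Hence $\Phi(x^l)+I(y^l)=I(m)$ and $\rho_{x^l}=\rho_{m'}$ for each $l$.

Fix $l$. If a guest occurred in both $x^l$ and $y^l$, transferring its energy between them would give a strictly concave function with an interior minimum. This is impossible. Up to relabeling the members, $x^l$ and $y^l$ therefore partition the modes of $m$.

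The total energy of $x^l$ is $\|u\|^2>0$. Since $m$ is bound, $y^l=0$. Thus $u$ carries all the energy, and $u^n\to u$ in $L^2$ and $L^4$. The limit satisfies the constraints, so $H(u)\ge I(m)=\lim H(u^n)$. The kinetic terms therefore converge, which gives convergence in $H^1$. ∎

## Appendix B: Capture of a free soliton

We prove Lemma 4. Let $k=a'/2$, and let $\sigma<\kappa$ be the smallest decay rate of the guests. If $k>\sigma$, Lemma 3 applies. We therefore assume $k\le\sigma$.

If $L$ has a second eigenvalue at or below $-k^2$, we put the new member in that eigenstate. Equation (2) then gives $I(\tilde m)\le I(m)-a'^3/4$, which suffices. In the remaining case, the spectrum of $-\partial_\tau^2-P$ lies above $-k^2$.

Let $f$ solve $Lf=-k^2f$ with $f\sim e^{k\tau}$ at $-\infty$. Then $g=-(f'+wf)$ solves $-g''-Pg=-k^2g$, and $g\sim(\kappa-k)e^{k\tau}$ at $-\infty$. A zero of $g$ would provide a trial function with Rayleigh quotient $-k^2$. Hence $g>0$.

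Since $-k^2$ is not an eigenvalue of $L$, we have $f\sim Ae^{k\tau}$ at $+\infty$ with $A\ne0$. There $g\sim-(\kappa+k)Ae^{k\tau}$, so $A<0$.

**Sign of the interaction.** We claim that
$$
-\infty\le\int f^2S'<0 . \tag{B1}
$$
If $k=\sigma$, the integrand tends to a negative constant at $+\infty$, and the claim holds.

Let $k<\sigma$. The functions $U$ and $U'$ are $O(e^{-2\sigma|\tau|})$. By Eqs. (4) and (5), so are $P$ and $w^2-\kappa^2$. The limit
$$
B=\lim_{\tau\to+\infty}e^{k\tau}(kf-f')=\int e^{k\tau}Uf
$$
therefore exists. Direct differentiation gives
$$
kg-g'=(k-w)(kf-f')+(w^2-\kappa^2)f,\qquad [e^{k\tau}(kg-g')]'=e^{k\tau}Pg .
$$
It follows that $(k-\kappa)B=\int e^{k\tau}Pg>0$, so $B<0$.

We also have the identities
$$
f^2(\psi^2)'=\frac12\Big[\psi^2\Big(f^2+\frac{g^2}{\kappa^2-k^2}\Big)\Big]',\qquad U(f^2)'=(k^2f^2-f'^2)' .
$$
The first integrates to zero, because $k<\kappa$. Since $S=U-2a\psi^2$, the second gives
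$$
\int f^2S'=-\int U(f^2)'=-2kAB<0 .
$$
This proves Eq. (B1).

**Trial pulse.** We insert an eigenvalue by double commutation [19,21]. For $t>0$, set
$$
F=1+t\int_{-\infty}^\tau f^2,\qquad y=\frac{tf^2}F,\qquad V=U+2y' .
$$
The operator $-\partial_\tau^2-V$ has the square-integrable eigenfunctions
$$
\psi-\frac{tf}F\int_{-\infty}^\tau f\psi\qquad\text{and}\qquad\frac fF,
$$
with eigenvalues $-\kappa^2$ and $-k^2$. They are therefore orthogonal. The equation for $f$ also gives
$$
\tfrac14(V^2-U^2)=Uy'+y'^2=\Big[\frac{t(k^2f^2-f'^2)}F+\frac{yy'}2+\frac{y^3}6\Big]' .
$$
The first two terms in the bracket vanish at both ends, while $y$ goes from $0$ to $2k$. Thus $\frac14(\|V\|^2-\|U\|^2)=\frac43k^3$.

Give the two eigenfunctions the energies $a$ and $a'$, and leave the guests unchanged. Since $I(m)=H_g-a\kappa^2+\frac14\|U-S\|^2$, Eq. (2) yields
$$
I(\tilde m)-I(m)\le-a'k^2+\tfrac43k^3-\int y'S=-\frac{a'^3}{12}+t\int\frac{f^2}F\,S' .
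$$
As $t\to0$, the last integral tends to that of Eq. (B1), by monotone convergence on each half-line. It is therefore negative for small $t$. ∎

## Appendix C: Absence of ground states for $\Lambda<0$

We prove Theorem 1(b). Suppose that ground states $u^n$ exist along a sequence $a_2\to0$. We take them real, as in Lemma 2. By Lemma 1 applied to $(a_1,0,b)$, a translated subsequence converges to a fundamental ground state. By Lemma 5, this limit has $P<0$, so its operator $L$ has only one negative eigenvalue.

The potentials converge uniformly. Hence $\kappa_2\to0$, while the other two decay rates have positive limits. The maximum principle gives constants $C,\nu>0$, independent of $n$, such that
$$
Y_n:=U^n-2(u_2^n)^2\le Ce^{-2\nu|\tau|}.
$$
Let $y_n$ be a multiple of $u_2^n$ with $y_n(0)^2+y_n'(0)^2=1$. For large $n$, we have $|\kappa_2^2-U^n|\le\nu^2/4$ outside a fixed interval. Thus $|y_n|+|y_n'|\le Ce^{\nu|\tau|/2}$. A subsequence converges locally in $C^1$ to a nonzero solution of $y''+Uy=0$.

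Multiplying the equation for $y_n$ by $2y_n'$ and integrating gives
$$
y_n'(0)^2+\left[u_2^n(0)^2-\kappa_2^2\right]y_n(0)^2=\int_0^\infty Y_n\,(y_n^2)' .
$$
By dominated convergence, $y'(0)^2=\int_0^\infty U(y^2)'$. Since $(y'^2)'=-U(y^2)'$, this says that $y'(+\infty)=0$. Likewise $y'(-\infty)=0$. Then $y'$ decays exponentially, and $y$ is bounded.

The function $g=y'+wy$ is thus a bounded solution of $g''=-Pg$. Since $P<0$, we have $(g^2)''=2g'^2-2Pg^2\ge0$. A bounded convex function on the line is constant, which forces $g=0$. Then $y$ is a multiple of $\psi$, which is impossible because $\kappa\ne0$. ∎

## Appendix D: Uniqueness for a strong guest

Let $r>c$, fix $b$, and let $\mathbf a=(a_1,a_2)\to0$. Then $\Lambda>0$, so ground states exist. By Lemma 1, their guest components converge, after translations, to
$$
v_0=\sigma_0c^{-1/2}\,\mathrm{sech}\,\sigma_0\tau,\qquad\sigma_0=cb/2 .
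$$
The stationary equation upgrades this to convergence in $H^2$. We fix the translation by $\langle v,v_0'\rangle=0$.

Since $r>c$, the limiting potential $2(r/c)\sigma_0^2\,\mathrm{sech}^2\sigma_0\tau$ has at least two bound states. For $U$ near this potential in $L^2$, the first two eigenfunctions $\psi_j[U]$ depend smoothly on $U$. By the implicit function theorem, the relation
$$
U=2rv^2+2a_1\psi_1[U]^2+2a_2\psi_2[U]^2
$$
determines $U$ locally as a smooth function of $(v,\mathbf a)$. The remaining equations are
$$
-v''+\sigma^2v-[rU+2(c-r^2)v^2]v=0,\qquad\|v\|^2=b,\qquad\langle v,v_0'\rangle=0 .
$$
At $\mathbf a=0$, their derivative with respect to $(v,\sigma^2)$ is
$$
(\chi,s)\mapsto\big(L_+\chi+sv_0,\ 2\langle\chi,v_0\rangle,\ \langle\chi,v_0'\rangle\big),\qquad L_+=-\partial_\tau^2+\sigma_0^2-6cv_0^2 .
$$
The kernel of $L_+$ is spanned by $v_0'$. So the first entry vanishes only for $\chi=s\,\partial v_0/\partial(\sigma_0^2)+\beta v_0'$. The second entry forces $s=0$, since $\|v_0\|^2=2\sigma_0/c$. The third forces $\beta=0$.

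This Fredholm map is thus injective, and hence bounded below. For small $\mathbf a$, the equations then have at most one solution in a fixed neighborhood of $(v_0,\sigma_0^2)$. This proves uniqueness.

Finally, the normalized profiles converge locally in $C^2$ to multiples of $\mathrm{sech}^n$, $\mathrm{sech}^n\sinh$ and $\mathrm{sech}$, evaluated at $\sigma_0\tau$, where $n(n+1)=2r/c$. These have one, two and one extrema, all nondegenerate. There are no further extrema in the tails, where $U_p<\kappa_p^2$ makes each decaying profile monotone. ∎

## References

1. J. Dechanxhe, P. Kockaert and S. W. Jolly, arXiv:2611.18159 (2026).
2. M. Haelterman, A. P. Sheppard and A. W. Snyder, Opt. Lett. **18**, 1406 (1993).
3. M. Mitchell, M. Segev and D. N. Christodoulides, Phys. Rev. Lett. **80**, 4657 (1998).
4. J. Yang, Physica D **108**, 92 (1997).
5. D. E. Pelinovsky and J. Yang, Stud. Appl. Math. **115**, 109 (2005).
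6. E. A. Ostrovskaya, Yu. S. Kivshar, D. V. Skryabin and W. J. Firth, Phys. Rev. Lett. **83**, 296 (1999).
7. L. Ling and H. Su, arXiv:2510.12129 (2025), and their earlier work with D. E. Pelinovsky cited there.
8. R. L. Frank, D. Gontier and M. Lewin, Commun. Math. Phys. **384**, 1783 (2021).
9. B. Chen, Y. Guo, Y. Luo and J. Wei, arXiv:2610.17941 (2026).
10. T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
11. D. Gontier, M. Lewin and F. Q. Nazar, Arch. Ration. Mech. Anal. **240**, 1203 (2021).
12. E. A. Ostrovskaya, Yu. S. Kivshar, Z. Chen and M. Segev, Opt. Lett. **24**, 327 (1999).
13. T. Karpiuk *et al.*, Phys. Rev. Lett. **93**, 100401 (2004).
14. V. E. Zakharov and E. I. Schulman, Physica D **4**, 270 (1982).
15. S. Mumtaz, R.-J. Essiambre and G. P. Agrawal, J. Lightwave Technol. **31**, 398 (2013).
16. A. Mecozzi, C. Antonelli and M. Shtaif, Opt. Express **20**, 23436 (2012).
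17. E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, 2001).
18. J. E. Brothers and W. P. Ziemer, J. Reine Angew. Math. **384**, 153 (1988).
19. P. A. Deift, Duke Math. J. **45**, 267 (1978).
20. E. H. Lieb and W. E. Thirring, in *Studies in Mathematical Physics* (Princeton University Press, 1976), p. 269.
21. F. Gesztesy and G. Teschl, Proc. Amer. Math. Soc. **124**, 1831 (1996).
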